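\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\south}{\mathbf{0}}
\newcommand{\north}{\boldsymbol{\pi}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]

\title[Short proofs of Wasserstein rigidity]{Short Proofs of Wasserstein Rigidity for Rays, Half-Cylinders and Suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the four main theorems of Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez on isometries of Wasserstein spaces. A Hilbert factor produces exotic isometries of $\PP_2$. The ray is rigid for every $p\geq1$. For $p>1$, the half-cylinder over a rigid compact space is rigid, and so is the spherical suspension of a compact space of diameter less than $\pi$. The last two statements need fewer hypotheses than the original ones, and both rest on a single lemma about isometries that preserve the distribution of height.
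\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Z$ be a Polish metric space and let $p\geq1$. Isometries of $Z$ act by push-forward on the Wasserstein space $(\PP_p(Z),\W_p)$. \emph{Are there any other isometries of $\PP_p(Z)$?} In the terminology of \cite{CGKS}, any other isometry is \emph{exotic}, and $Z$ is \emph{isometrically rigid with respect to $\PP_p$} if there is none. The question goes back to Kloeckner \cite{Klo}; see also \cite{GTV20,GTV22,SR}. Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez \cite{CGKS} answered it for four classes of spaces. This paper reproves all four theorems, two of them in a stronger form. The proofs use only basic facts about couplings, optimal transport on the line, and the strict convexity of $L^p$.

The first theorem produces exotic isometries.

\begin{thm}\label{t:hilbert}
Let $H\neq\{0\}$ be a separable real Hilbert space and $Y$ a Polish metric space, and give $H\times Y$ the $\ell^2$-product metric. Then the orthogonal group $\mathrm{O}(H)$ acts isometrically on $\PP_2(H\times Y)$, and every element other than the identity acts by an exotic isometry.
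\end{thm}

In \cite{CGKS}, $Y$ is proper, and the proof passes through a splitting theorem for $\PP_2$ and Fr\'echet means. The action used there extends the rotations about the barycentre of \cite{Klo,GTV22}. We use the same action and observe that it comes from orthogonal operators on $L^2$. This is a short form of a known computation, and no novelty is claimed for it; compare \cite[Proposition 6.2]{ACL}. The new arguments concern the three rigidity theorems.

\begin{thm}\label{t:ray}
For every $p\geq1$, the identity is the only isometry of $\PP_p([0,\infty))$. In particular, the ray is isometrically rigid with respect to $\PP_p$.
\end{thm}

The original proof treats $p=1$, $p=2$ and the remaining exponents separately. It uses Mankiewicz's extension theorem and an analysis of the diameters of sets of intermediate points. Here we note that the quantile functions with a single positive value are the irreducible elements of the cone of quantile functions, under addition if $p>1$ and under maximum if $p=1$. The rest of the argument is the same for all $p$.

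The half-cylinder $X\times_q[0,\infty)$ is the product with the metric $(d(x,y)^q+|s-t|^q)^{1/q}$.

\begin{thm}\label{t:cylinder}
Let $p,q\in(1,\infty)$. If a compact metric space $X$ is isometrically rigid with respect to $\PP_p$, then so is $X\times_q[0,\infty)$.
\end{thm}

In \cite{CGKS}, $X$ must also be geodesic and non-branching, and must satisfy a condition on extending geodesics through a common point.

\begin{thm}\label{t:suspension}
Let $p\in(1,\infty)$, and let $X$ be a compact metric space with $\diam X<\pi$. Then the spherical suspension $\Susp(X)$ is isometrically rigid with respect to $\PP_p$.
\end{thm}

In \cite{CGKS}, the diameter must be less than $\pi/2$, and $X$ must satisfy a general position condition.

Theorems \ref{t:cylinder} and \ref{t:suspension} are proved in the same way. Both spaces carry a height function, and we check that an isometry preserves its distribution, up to a reflection in the case of the suspension. Lemma \ref{l:slide} then says that the isometry commutes with sliding atoms up and down, as long as they do not overtake one another. On the half-cylinder we slide all atoms to the base. On the suspension we slide all atoms but one into the poles. In both cases we reach a measure whose image is already known.

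The strongest related result is recent. Lenze \cite[Theorem C]{Len}, building on Alattar, Che and Lenze \cite{ACL}, proved that every geodesic Polish space is rigid for $p>1$, unless $p=2$ and the space has a Hilbert factor. This covers the geodesic cases of Theorems \ref{t:cylinder} and \ref{t:suspension}, even without the assumption that $X$ is rigid. That route is much longer. It needs a metric recognition of Dirac and two-point measures and a compatibility theorem for $\ell^p$-product decompositions. It also takes the rigidity of the ray from \cite{CGKS} as an input \cite[Lemma 6.1]{ACL}, and it does not apply to non-geodesic spaces. None of these results is used below.

Several ideas in our proofs come from earlier work. From \cite{CGKS} we take the normalised two-atom measures on the ray and their distance formula, the recognition of the base of the half-cylinder by extending geodesics, the use of generic weights, and the invariance of the measures on the poles. The proof of Lemma \ref{l:slide} develops their use of nearest-point projections and of a uniqueness property to detect Dirac measures. Affinity of isometries on quantile functions is exploited in \cite{GTV20}. Rescaled distances between Wasserstein rays are studied in \cite{BK}. Recovering a distribution from distances to two-point measures appears in \cite[Lemma 3.17]{GTV22} and \cite[Lemma 3.2]{ACL}.

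\section{Preliminaries}

\subsection{Wasserstein spaces and couplings}

All spaces are non-empty, and isometries are surjective. The space $\PP_p(Z)$ consists of the Borel probability measures on $Z$ with finite $p$-th moment. A \emph{coupling} of $\mu,\nu\in\PP_p(Z)$ is a random pair $(z,z')$ with $z\sim\mu$ and $z'\sim\nu$, where $\sim$ means ``has law''. The distance $\W_p(\mu,\nu)$ is the infimum of $\|d(z,z')\|_p$ over all couplings. We use the following standard facts.

\begin{enumerate}
\item[(F1)] Optimal couplings exist. Two random pairs with a common marginal law can be \emph{glued} into a random triple. Finitely supported measures are dense in $\PP_p(Z)$. See \cite[Theorem 4.1, Chapter 1, Theorem 6.18]{Vil}.

\item[(F2)] Let $Q_\eta\colon(0,1)\to\RR$ be the non-decreasing quantile function of $\eta\in\PP_p(\RR)$. Then $\W_p(\eta,\eta')=\|Q_\eta-Q_{\eta'}\|_p$. If $p>1$, every optimal coupling has the same law as $(Q_\eta,Q_{\eta'})$ under Lebesgue measure. We call this law the \emph{monotone plan}. See \cite[Theorem 2.9, Proposition 2.17]{San}.

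\item[(F3)] For $p,q\in(1,\infty)$, the spaces $L^p(\Omega)$ and $L^p(\Omega;\ell_q^2)$ are strictly convex, where $\ell_q^2$ is $\RR^2$ with the $q$-norm. That is, if $u\neq0$ and $\|u+v\|=\|u\|+\|v\|$, then $v=ru$ for some $r\geq0$.
\end{enumerate}

\subsection{Heights and the sliding lemma}\label{ss:heights}

Let $p>1$ and let $X$ be compact. In this subsection, either $Z=X\times_q[0,\infty)$ and $I=[0,\infty)$, or $Z=\Susp(X)$ with $\diam X<\pi$ and $I=[0,\pi]$. In both cases we write points of $Z$ as $[x,t]$, with $x\in X$ and $t\in I$. In the suspension, $X\times\{0\}$ and $X\times\{\pi\}$ are collapsed to the \emph{poles} $\south$ and $\north$, and the metric is given by
\begin{equation}\label{e:susp}
\cos d([x,s],[y,t])=\cos s\cos t+\sin s\sin t\cos d(x,y).
\end{equation}

The \emph{height} of $[x,t]$ is $h([x,t])=t$. In both spaces,
\begin{equation}\label{e:vertical}
d([x,s],[y,t])\geq|s-t|=d([x,s],[x,t]),
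\end{equation}
and if $s$ is an interior point of $I$, equality holds only when $[y,t]=[x,t]$. For the suspension, this follows by writing the right-hand side of \eqref{e:susp} as $\cos(s-t)-\sin s\sin t\,(1-\cos d(x,y))$. In particular,
\begin{equation}\label{e:lip}
\W_p(\mu,\nu)\geq\W_p(h_\#\mu,h_\#\nu).
\end{equation}
By gluing, every coupling of $h_\#\mu$ and $h_\#\nu$ lifts to a coupling of $\mu$ and $\nu$.

We say that an isometry $\Phi$ of $\PP_p(Z)$ \emph{preserves heights} if $h_\#\Phi(\mu)=h_\#\mu$ for all $\mu$. Each isometry $\phi$ of $X$ gives an isometry $\hat\phi([x,t])=[\phi(x),t]$ of $Z$, and $\hat\phi_\#$ preserves heights.

\begin{lemma}[Sliding lemma]\label{l:slide}
Let $\Phi$ be an isometry of $\PP_p(Z)$ that preserves heights. Let $x_1,\dots,x_n\in X$, and let $\lambda_1,\dots,\lambda_n>0$ have sum $1$. Then there are $y_1,\dots,y_n\in X$ such that
\begin{equation}\label{e:slide}
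\Phi\Big(\sum_i\lambda_i\delta_{[x_i,s_i]}\Big)=\sum_i\lambda_i\delta_{[y_i,s_i]}
\qquad\text{for all } s_1\leq\dots\leq s_n\text{ in }I.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t_1<\dots<t_n$ in the interior of $I$, and put $\tau=\sum_i\lambda_i\delta_{t_i}$. For $\mu$ with $h_\#\mu=\tau$ and for $\eta\in\PP_p(I)$, let
\[
N(\mu,\eta)=\{\mu'\in\PP_p(Z): h_\#\mu'=\eta,\ \W_p(\mu,\mu')=\W_p(\tau,\eta)\}.
\]
Since $\Phi$ preserves heights, it maps $N(\mu,\eta)$ bijectively onto $N(\Phi(\mu),\eta)$.

We claim that $N(\mu,\eta)$ consists of the laws of $[\xi,b]$, where $(\xi,a,b)$ is a random triple in $X\times I\times I$ such that $[\xi,a]\sim\mu$ and the law of $(a,b)$ is the monotone plan from $\tau$ to $\eta$. Such laws belong to $N(\mu,\eta)$ by \eqref{e:vertical} and \eqref{e:lip}. Conversely, let $([\xi,a],z)$ be an optimal coupling of $\mu$ and $\mu'\in N(\mu,\eta)$, and put $b=h(z)$. Then
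\[
\W_p(\tau,\eta)=\|d([\xi,a],z)\|_p\geq\|a-b\|_p\geq\W_p(\tau,\eta).
\]
Equality in the first inequality gives $z=[\xi,b]$ almost surely, because $a$ is interior. Equality in the second shows that $(a,b)$ is monotone, by (F2). This proves the claim.

Now let $\mu=\sum_i\lambda_i\delta_{[x_i,t_i]}$. In every such triple, $\xi=x_i$ on the event $\{a=t_i\}$. So $N(\mu,\eta)$ has exactly one element for each $\eta$, and hence so does $N(\Phi(\mu),\eta)$. Since $h_\#\Phi(\mu)=\tau$, we can write $\Phi(\mu)=\sum_i\lambda_i\,\nu_i\otimes\delta_{t_i}$ with $\nu_i\in\PP_p(X)$.

Suppose that some $\nu_k$ is not a Dirac measure. Then $\nu_k=\frac12(\alpha+\beta)$ for distinct probability measures $\alpha,\beta$: use the densities $1\pm(\chi_E-\nu_k(E))$, where $0<\nu_k(E)<1$. Choose an interior point $t'>t_k$ of $I$, with $t'<t_{k+1}$ if $k<n$. Moving half of the atom of $\tau$ at $t_k$ to $t'$ is a monotone plan from $\tau$ to a measure $\eta$. By the claim, replacing $\nu_k\otimes\delta_{t_k}$ in $\Phi(\mu)$ by
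\[
\tfrac12(\alpha\otimes\delta_{t_k}+\beta\otimes\delta_{t'})
\qquad\text{or by}\qquad
\tfrac12(\beta\otimes\delta_{t_k}+\alpha\otimes\delta_{t'})
\]
gives two different elements of $N(\Phi(\mu),\eta)$, a contradiction. Thus $\nu_i=\delta_{y_i}$ for some $y_i\in X$.

Finally, let $s_1\leq\dots\leq s_n$ and $\eta=\sum_i\lambda_i\delta_{s_i}$. The monotone plan from $\tau$ to $\eta$ is $\sum_i\lambda_i\delta_{(t_i,s_i)}$. So the only element of $N(\mu,\eta)$ is $\sum_i\lambda_i\delta_{[x_i,s_i]}$, and the only element of $N(\Phi(\mu),\eta)$ is $\sum_i\lambda_i\delta_{[y_i,s_i]}$. This is \eqref{e:slide}.
\end{proof}

\section{Proof of Theorem \ref{t:hilbert}: Exotic isometries from a Hilbert factor}

\begin{proof}[Proof of Theorem \ref{t:hilbert}]
For $\psi\in\mathrm{O}(H)$ and a square-integrable random vector $\xi$ in $H$, put
\[
U_\psi\xi=\EE\xi+\psi(\xi-\EE\xi).
\]
Constant vectors are orthogonal to vectors of mean zero, so $\psi\mapsto U_\psi$ is an orthogonal representation on $L^2(\Omega;H)$. If $(\xi,y)\sim\mu\in\PP_2(H\times Y)$, let $\Psi_\psi(\mu)$ be the law of $(U_\psi\xi,y)$. This law depends only on $\mu$ and $\psi$, and we obtain an action of $\mathrm{O}(H)$. For an optimal coupling $((\xi,y),(\xi',y'))$ of $\mu$ and $\mu'$,
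\[
\W_2^2(\Psi_\psi(\mu),\Psi_\psi(\mu'))\leq\|U_\psi(\xi-\xi')\|_2^2+\|d(y,y')\|_2^2=\W_2^2(\mu,\mu').
\]
The same holds for the inverse $\Psi_{\psi^{-1}}$, so $\Psi_\psi$ is an isometry. It fixes all Dirac measures, so it is either the identity or exotic. If $\psi(v)\neq v$, then $\Psi_\psi$ sends $\frac13\delta_{(2v,y)}+\frac23\delta_{(-v,y)}$ to the different measure $\frac13\delta_{(2\psi(v),y)}+\frac23\delta_{(-\psi(v),y)}$.
\end{proof}

\section{Proof of Theorem \ref{t:ray}: Rigidity of the ray}

By (F2), we may identify $\PP_p([0,\infty))$ with the cone $C\subset L^p(0,1)$ of non-negative, non-decreasing functions. Let $\Phi$ be an isometry of $C$. A \emph{rectangle} is a function $a\chi_{(u,1)}$ with $a>0$ and $0\leq u<1$.

\begin{lemma}\label{l:zero}
We have $\Phi(0)=0$.
\end{lemma}

\begin{proof}
Every $f\neq0$ is a metric midpoint of the distinct points $0$ and $2f$. If $f,g\in C$ are non-zero, then both are positive near $1$, so $\|f-g\|_p<\|f+g\|_p\leq\|f\|_p+\|g\|_p$. Hence $0$ is the only point of $C$ that is not a metric midpoint of two distinct points.
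\end{proof}

\begin{lemma}\label{l:rect}
The map $\Phi$ preserves sums if $p>1$ and maxima if $p=1$. In both cases, it permutes the rectangles.
\end{lemma}

\begin{proof}
If $f\in C\setminus\{0\}$ is not a rectangle, there is $c>0$ such that both $\{0<f\leq c\}$ and $\{f>c\}$ have positive measure. We use this $c$ in both cases.

Let $p>1$. By (F3), the only metric midpoint of $f$ and $g$ is $(f+g)/2$, so $\Phi$ preserves this operation. As $\Phi(0)=0$, it is additive, and then positively homogeneous by continuity. It therefore suffices to show that the rectangles are exactly those $f\neq0$ for which $f=g+g'$, with $g,g'\in C$, forces $g$ to be a multiple of $f$. If $f=a\chi_{(u,1)}$, then $g$ and $g'$ vanish on $(0,u)$. On $(u,1)$ they are non-decreasing with constant sum, and so they are constant. If $f$ is not a rectangle, then $f=(f-c)^++\min(f,c)$, and $(f-c)^+$ is not a multiple of $f$.

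Let $p=1$. Then $f\leq g$ if and only if $\|g-f\|_1=\|g\|_1-\|f\|_1$. As $\Phi(0)=0$, the map $\Phi$ is an order automorphism of $C$, and so it preserves maxima. It suffices to show that the rectangles are exactly those $f\neq0$ for which $f=\max(g,g')$, with $g,g'\in C$, forces $f\in\{g,g'\}$. If $f=a\chi_{(u,1)}$, then one of $g,g'$ has right limit $a$ at $u$, and that function equals $f$. If $f$ is not a rectangle, then $f=\max(f\chi_{\{f>c\}},\min(f,c))$, and neither function equals $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ray}]
Fix $r>0$. The rectangles of norm $r$ are the functions
\[
\rho_s=re^{s/p}\chi_{(1-e^{-s},1)},\qquad s\in[0,\infty),
\]
and $\Phi$ permutes them by Lemmas \ref{l:zero} and \ref{l:rect}. Their distances satisfy
\[
r^{-p}\|\rho_s-\rho_t\|_p^p=\big(1-e^{-|s-t|/p}\big)^p+1-e^{-|s-t|},
\]
which is a strictly increasing function of $|s-t|$. So the induced permutation of the parameters is an isometry of $[0,\infty)$, and hence is the identity. Thus $\Phi$ fixes all rectangles.

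Every non-zero step function in $C$ is both a finite sum and a finite maximum of rectangles, so it is fixed by Lemma \ref{l:rect}. Step functions are dense in $C$, and therefore $\Phi$ is the identity.
\end{proof}

\section{Proof of Theorem \ref{t:cylinder}: Rigidity of half-cylinders}

Let $Z=X\times_q[0,\infty)$, with $X$ compact and $p,q>1$, and let $\Phi$ be an isometry of $\PP_p(Z)$. Let $B$ be the set of measures supported on the base $X\times\{0\}$. For $t\geq0$, let $S_t$ be the push-forward by $[x,s]\mapsto[x,ts]$, and put $m(\mu)=\|h\|_{L^p(\mu)}$. By \eqref{e:lip}, $\W_p(\mu,\nu)\geq|m(\mu)-m(\nu)|$. Moving mass vertically, we obtain
\begin{equation}\label{e:dilate}
\W_p(S_s\mu,S_t\mu)=|s-t|\,m(\mu)
\qquad\text{and}\qquad
\dist(\mu,B)=m(\mu).
\end{equation}

\subsection{Invariance of the base}

We say that $\mu$ lies \emph{strictly between} $\nu$ and $\nu'$ if it differs from both and $\W_p(\nu,\mu)+\W_p(\mu,\nu')=\W_p(\nu,\nu')$.

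\begin{lemma}\label{l:base}
A measure lies outside $B$ if and only if it lies strictly between pairs of measures that are arbitrarily far apart. Consequently, $\Phi(B)=B$.
\end{lemma}

\begin{proof}
If $\mu\notin B$, then by \eqref{e:dilate} it lies strictly between $S_0\mu$ and $S_t\mu$ for every $t>1$, and these are at distance $t\,m(\mu)\to\infty$.

Suppose that $\mu\in B$ lies strictly between $\nu$ and $\nu'$. Glue optimal couplings to obtain $[x,a]\sim\nu$, $[y,0]\sim\mu$ and $[x',a']\sim\nu'$. In $L^p(\Omega;\ell_q^2)$, the vectors $V=(d(x,y),a)$ and $V'=(d(y,x'),a')$ have norms $\W_p(\nu,\mu)>0$ and $\W_p(\mu,\nu')>0$. Thus
\[
\W_p(\nu,\nu')\leq\big\|\big(d(x,x'),|a-a'|\big)\big\|\leq\|V+V'\|\leq\|V\|+\|V'\|=\W_p(\nu,\nu').
\]
Equality in the second inequality gives $|a-a'|=a+a'$ almost surely. Equality in the third gives $a'=ra$ for some $r>0$, by (F3). Hence $a=a'=0$, and so $\W_p(\nu,\nu')\leq\diam X$.
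\end{proof}

\subsection{Invariance of heights}

\begin{lemma}\label{l:cylheight}
The isometry $\Phi$ preserves heights.
\end{lemma}

\begin{proof}
For $t>1$, the measure $S_t\mu$ is the only $\nu$ with $m(\nu)=t\,m(\mu)$ and $\W_p(\mu,\nu)=(t-1)m(\mu)$. Indeed, an optimal coupling $([x,a],[y,b])$ of $\mu$ and such a $\nu$ satisfies
\[
(t-1)m(\mu)=\|d([x,a],[y,b])\|_p\geq\|b-a\|_p\geq\|b\|_p-\|a\|_p=(t-1)m(\mu),
\]
which forces $x=y$ and, by (F3), $b=ta$. Since $m=\dist(\cdot,B)$ is $\Phi$-invariant by Lemma \ref{l:base}, it follows that $\Phi$ commutes with $S_t$.

By \eqref{e:lip}, and by lifting an optimal coupling of the heights,
\[
\W_p(h_\#\mu,h_\#\nu)\leq\W_p(\mu,\nu)\leq\W_p(h_\#\mu,h_\#\nu)+\diam X.
\]
Applying this to $S_t\mu$ and $S_t\nu$ gives
\[
\W_p(h_\#\mu,h_\#\nu)=\lim_{t\to\infty}t^{-1}\W_p(S_t\mu,S_t\nu).
\]
The right-hand side is unchanged when $\Phi$ is applied to $\mu$ and $\nu$. As $h_\#$ and $\Phi$ are surjective, $h_\#\mu\mapsto h_\#\Phi(\mu)$ is a well-defined isometry of $\PP_p([0,\infty))$. It is the identity by Theorem \ref{t:ray}.
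\end{proof}

\subsection{Sliding to the base}

\begin{proof}[Proof of Theorem \ref{t:cylinder}]
By Lemma \ref{l:base}, $\Phi$ restricts to an isometry of $B\cong\PP_p(X)$. Since $X$ is rigid, this restriction is $\phi_\#$ for an isometry $\phi$ of $X$. After composing with $\hat\phi_\#^{-1}$, we may assume that $\Phi$ fixes $B$ pointwise. We show that $\Phi$ is the identity.

Let $\mu=\sum_{i=1}^n\lambda_i\delta_{[x_i,t_i]}$, with $t_1\leq\dots\leq t_n$ and positive weights whose $2^n$ subset sums are all different. Such measures are dense, since the condition on the weights excludes only finitely many hyperplanes through the origin. By Lemma \ref{l:cylheight}, Lemma \ref{l:slide} applies and gives points $y_i$. Taking all $s_i=0$ in \eqref{e:slide} yields
\[
\sum_i\lambda_i\delta_{x_i}=\sum_i\lambda_i\delta_{y_i}.
\]
For each $x\in X$, the sets $\{i:x_i=x\}$ and $\{i:y_i=x\}$ thus have the same total weight, so they coincide. Hence $y_i=x_i$ for all $i$. Taking $s_i=t_i$ in \eqref{e:slide} gives $\Phi(\mu)=\mu$, and density completes the proof.
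\end{proof}

\section{Proof of Theorem \ref{t:suspension}: Rigidity of suspensions}

Let $Z=\Susp(X)$, with $X$ compact and $\diam X<\pi$. Let $p>1$, and let $\Phi$ be an isometry of $\PP_p(Z)$.

\subsection{Invariance of heights}

\begin{lemma}\label{l:suspheight}
After composing $\Phi$, if necessary, with the push-forward by the reflection $[x,t]\mapsto[x,\pi-t]$, the isometry $\Phi$ preserves heights.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{e:susp} equals $\cos(s+t)+\sin s\sin t\,(1+\cos d(x,y))$. Since $d(x,y)<\pi$, the poles are the only pair of points at the maximal distance $\pi$. If $\W_p(\mu,\nu)=\pi$, the independent coupling shows that $d=\pi$ on $\supp\mu\times\supp\nu$, so $\{\mu,\nu\}=\{\delta_{\south},\delta_{\north}\}$. Using the reflection if necessary, we may assume that $\Phi$ fixes $\delta_{\south}$ and $\delta_{\north}$.

Since $p>1$, the quantity
\[
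\W_p^p(\mu,\delta_{\south})+\W_p^p(\mu,\delta_{\north})=\int\big(h^p+(\pi-h)^p\big)\,d\mu
\]
equals $\pi^p$ exactly when $\mu$ is one of the measures $\omega_\lambda=\lambda\delta_{\south}+(1-\lambda)\delta_{\north}$, with $\lambda\in[0,1]$. As $\W_p^p(\omega_\lambda,\delta_{\north})=\lambda\pi^p$, the isometry $\Phi$ fixes every $\omega_\lambda$.

Now let $\mu$ be arbitrary, and let $Q$ be the quantile function of $h_\#\mu$. The distance from a point to a pole is the difference of their heights, and couplings of heights lift. So (F2) gives
\[
\W_p^p(\mu,\omega_\lambda)=\W_p^p(h_\#\mu,h_\#\omega_\lambda)=\int_0^\lambda Q(u)^p\,du+\int_\lambda^1(\pi-Q(u))^p\,du.
\]
The derivative in $\lambda$ is $Q(\lambda)^p-(\pi-Q(\lambda))^p$ almost everywhere. This determines $Q$, because $t\mapsto t^p-(\pi-t)^p$ is strictly increasing on $[0,\pi]$. Since $\mu$ and $\Phi(\mu)$ have the same distance to every $\omega_\lambda$, we conclude that $h_\#\Phi(\mu)=h_\#\mu$.
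\end{proof}

\subsection{Sliding to the poles}

\begin{proof}[Proof of Theorem \ref{t:suspension}]
By Lemma \ref{l:suspheight}, we may assume that $\Phi$ preserves heights. Lemma \ref{l:slide} with $n=1$ gives a map $\phi\colon X\to X$ such that $\Phi(\delta_{[x,s]})=\delta_{[\phi(x),s]}$ for all $x$ and $s$. The equator $X\times\{\pi/2\}$ is an isometric copy of $X$, so $\phi$ preserves distances. It is onto because $X$ is compact. After composing with $\hat\phi_\#^{-1}$, we may assume that $\Phi$ fixes all Dirac measures. We show that $\Phi$ is the identity.

First apply Lemma \ref{l:slide} with $x_1=\dots=x_n=x$. Taking all $s_i=\pi/2$ in \eqref{e:slide} shows that all $y_i$ equal $x$. Hence $\Phi$ fixes every finitely supported measure on a meridian $\{[x,t]:0\leq t\leq\pi\}$.

Now let $\mu=\sum_{i=1}^n\lambda_i\delta_{[x_i,t_i]}$ be any finitely supported measure, with positive weights and $t_1\leq\dots\leq t_n$. Let $y_1,\dots,y_n$ be given by Lemma \ref{l:slide}. Fix $k$, and take
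\[
s_i=0\ \text{ for } i<k,\qquad s_k=\pi/2,\qquad s_i=\pi\ \text{ for } i>k.
\]
Then $\sum_i\lambda_i\delta_{[x_i,s_i]}$ is supported on the meridian of $x_k$, so it is fixed by $\Phi$. Restricting both sides of \eqref{e:slide} to the equator gives $y_k=x_k$. This holds for every $k$, so taking $s_i=t_i$ in \eqref{e:slide} gives $\Phi(\mu)=\mu$. By density, $\Phi$ is the identity.
\end{proof}

\end{document}
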